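\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ham}{\mathsf{H}}

\begin{document}
\title{Virtual beams and a one-particle theory for supercritical Klein-Gordon steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A one-particle resolution of the Klein paradox needs a positive quantity that is conserved in time. We prove that the Klein-Gordon equation has one, equivalent to the energy norm, for every continuous potential step $V$ of height $V_0$ such that $1/V$ and $1/(V_0-V)$ are convex. This includes all log-concave electric fields. There is no restriction on the height, the field strength or the number of transverse dimensions. On the line, the result fails for the supercritical sharp step, which is the only exception in this class, and it fails if the power $-1$ is replaced by any lower one. We also turn the method of virtual beams into an expansion theorem. In the Klein zone, the totally reflected waves with the weakest and the strongest virtual beams form a complete system, and the former span an invariant Hilbert space whose squared norm is the charge.

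\bigskip
\noindent\emph{Keywords}: Klein-Gordon equation; Klein paradox; Virtual beams; Stability.

\bigskip
\noindent PACS numbers: 03.65.Pm; 03.65.Nk; 02.30.Jr.
\end{abstract}

\section{Introduction}

Shortly after Dirac wrote down his equation, Klein \cite{Kle29} found that a sufficiently high potential step does not stop a relativistic particle. Sauter \cite{Sau31} showed that the effect survives when the step is given a finite slope, and Hund \cite{Hun41} studied it for particles of spin $0$. In natural units, their equation is
\begin{equation}\label{kg}
(\partial_t+iV)^2\Phi-\partial_x^2\Phi+m^2\Phi=0\,,\qquad m>0\,.
\end{equation}
Let $V(x)$ rise from $0$ to $V_0>2m$. A beam whose energy lies in the \emph{Klein zone} $Z=(m,V_0-m)$ is then reflected with a coefficient $R>1$. Quantum field theory attributes the excess to pair creation \cite{Nik70,GG16}.

It is natural to ask whether the one-particle theory is consistent on its own. Alhaidari \cite{Alh11} approached this question, for the Dirac equation, by adding a virtual beam incident from the far side of the step. Molgado, Morales and Vallejo \cite{MMV16} carried the idea over to \eqref{kg}. For the sharp step and a fixed energy, they exhibited a virtual beam that brings the global reflection coefficient down to $1$. Later one-particle treatments of piecewise constant potentials include \cite{Wan20,AM21}.

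A stationary identity does not yet give a quantum mechanics. For that, the time evolution must be unitary for some positive scalar product. Such products are known when the potential is small compared with the free energy operator \cite{Ves70,LNT06} (see also \cite{Mos03}), a situation without a Klein zone. For strong potentials there are two obstructions. One is the existence of complex frequencies \cite{SSW40,CMP16}. The other was identified by Bachelot \cite{Bac04} in his scattering theory for step-like potentials: there may be real poles of the Green function, called hyperradiant modes, which produce polynomial growth. Georgescu, G\'erard and H\"afner \cite{GGH17} proved, in a general setting with two ends, that the evolution is bounded for energies away from such singular points, and excluded these points for slowly rotating De Sitter-Kerr black holes. We know of no earlier condition on the shape of a step of arbitrary height that removes both obstructions.

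Here we give such a condition. We call a nondecreasing $V$ with limits $0$ and $V_0$ \emph{admissible} if
\begin{equation}\label{adm}
\frac1V\quad\mbox{and}\quad\frac1{V_0-V}\quad\mbox{are convex functions }\mathbb{R}\to(0,\infty]\,.
\end{equation}
We prove that the evolution is unitary, for a scalar product equivalent to that of the energy space, for every admissible step except the sharp one (Theorem \ref{th-main}). For the supercritical sharp step, the one used in \cite{MMV16}, no such product exists. The exponent in \eqref{adm} is optimal (Theorem \ref{th-sharp}). Finally, for continuous admissible steps, we extend the total reflection found in \cite{MMV16} to finite-energy wave packets, and show that virtual beams split all the states of the Klein zone into particles and antiparticles (Theorem \ref{th-beams}).

Section \ref{sec-prelim} establishes a monotonicity property of outgoing waves, which is our main tool. Section \ref{sec-Klein} describes the paradox for a general step and the cases in which it cannot be removed. The resolution is given in Section \ref{sec-sol}.

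\section{Preliminaries: admissible steps and outgoing waves}\label{sec-prelim}

\subsection{The potentials and the evolution}

Condition \eqref{adm} says that $V/V_0$ is a bi-$s^*$-concave distribution function with $s^*=-1$, in the sense of \cite{LMW20}. If the field $V'$ is log-concave, then so are $V$ and $V_0-V$ \cite{Pre73}, and \eqref{adm} follows. This covers the field $\operatorname{sech}^2x$, Gaussian fields and the plane capacitor. The class also contains fields with several humps \cite{DKW17}, and the long-range field $1/(1+x^2)$, for which $V'/V^2$ is proportional to $(\sin\theta/\theta)^2$ with $\theta=\pi/2+\arctan x$.

The sharp step $V_01_{x\geq0}$ and its translates are admissible. For any other admissible step, the interiors of $\{V>0\}$ and $\{V<V_0\}$ cover the line, so $V$ is locally Lipschitz. Moreover, $V'/V^2$ is nonincreasing on the first set and $V'/(V_0-V)^2$ is nondecreasing on the second. Hence
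$$
F=\operatorname{ess\,sup}V'<\infty\,,\qquad V'(x)\to0\quad(x\to\pm\infty)\,.
$$
All steps considered below are nondecreasing, and either Lipschitz or sharp.

Being a bounded perturbation of the free equation, \eqref{kg} defines a group $U(t)=e^{-it\Ham}$ on the energy space $\mathcal{E}=H^1\times L^2$ of pairs $(\Phi,\Phi_t)$. We use the norm $\|\Phi\|_{\mathcal E}^2=\|\Phi_t\|^2+\|\Phi_x\|^2+m^2\|\Phi\|^2$, where $\|\cdot\|$ is the $L^2$ norm. The energy $\|\Phi\|^2_{\mathcal E}-\|V\Phi\|^2$ and the charge
$$
Q(\Phi)=-\Im\int\overline\Phi\,(\partial_t+iV)\Phi\,dx
$$
are conserved, and the current is $\Im(\overline\Phi\Phi_x)$. In particular,
\begin{equation}\label{energy}
\|\Phi(t)\|_{\mathcal E}^2\leq\|\Phi(0)\|_{\mathcal E}^2+V_0^2\|\Phi(t)\|^2\,,
\end{equation}
and Gronwall's lemma gives $\|U(t)\|\leq Ce^{V_0|t|}$.

For a frequency $\omega=E+i\eps$ we write
$$
w=V-E\,,\qquad q=(\omega-V)^2-m^2\,,\qquad P(\omega)=-\partial_x^2-q\,.
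$$
A nonreal $\omega$ is in the resolvent set of $\Ham$ exactly when $P(\omega):H^2\to L^2$ is invertible, and then
\begin{equation}\label{res}
\begin{gathered}
(\Ham-\omega)^{-1}(\Phi_0,\Phi_1)=i\,(u_\omega,\,-i\omega u_\omega-\Phi_0)\,,\\
P(\omega)u_\omega=\Phi_1+i(2V-\omega)\Phi_0\,.
\end{gathered}
\end{equation}
For $\eps>V_0$ we have $u_\omega=\int_0^\infty e^{i\omega t}\Phi(t)\,dt$.

\subsection{Outgoing waves}

Where $|w|>m$, let $k=\sqrt{w^2-m^2}$ be the local momentum. Take $E\in Z$ and write a solution of $P(E)u=0$, near either end of the line, as
$$
u=k^{-1/2}(Ae^{i\theta}+Be^{-i\theta})\,,\quad u'=ik^{1/2}(Ae^{i\theta}-Be^{-i\theta})\,,\quad\theta'=k\,.
$$
Then $A'=(k'/2k)e^{-2i\theta}B$ and $B'=(k'/2k)e^{2i\theta}A$. Since $k$ is monotone with a positive limit, $k'/k$ is integrable. Thus $A$ and $B$ have limits, which determine $u$ and depend continuously on data prescribed at a point tending to infinity. The current is $|A|^2-|B|^2$.

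The wave $e^{-i\theta}$ moves away from the step on both sides, because $E-V$ changes sign. We therefore define the \emph{outgoing waves} $\psi_\pm$ by $A(\pm\infty)=0$, normalized to have current $-1$ and $\psi_\pm(0)>0$. Note that $|u'+iku|=2k^{1/2}|A|$.

For $\eps>0$, $\psi_\pm$ will denote a nonzero solution that is square integrable near $\pm\infty$. It is unique up to a factor, because the Wronskian of two such solutions is constant and integrable. In both cases we put $z_\pm=\psi_\pm'/\psi_\pm$.

We now show that $|\psi_+|$ decreases towards $+\infty$. For real equations, results of this kind go back to Hartman \cite{Har61}. We need one that also holds at complex frequencies. Let $V$ be continuous with $1/V$ convex, let $0<E<V_0$, and assume that $\eps>0$, or that $\eps=0$ and $E\in Z$. For a solution of $P(\omega)u=0$, set
$$
\rho=|u|^2\,,\qquad p+ij=\overline uu'\,.
$$
Since $q=k^2-\eps^2-2i\eps w$ on $\{w>m\}$, we have there
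\begin{equation}\label{bilinear}
\begin{aligned}
\rho'&=2p\,,& p'&=|u'|^2-(k^2-\eps^2)\rho\,,\\
j'&=2\eps w\rho\,,& (|u'|^2)'&=-2(k^2-\eps^2)p+4\eps wj\,.
\end{aligned}
\end{equation}

Suppose first that $E<V_0-m$, so that $\{w>m\}$ is a half-line. On it, $1/k$ is convex, since it is obtained from $1/V$ by applying the increasing convex maps $t\mapsto t/(1-Et)$ and $t\mapsto t/\sqrt{1-m^2t^2}$. Fix $X$ in this half-line, and let $u$ be the solution with $u(X)=1$, $u'(X)=-ik(X)$. Assume for the moment that $1/k$ is smooth and strictly decreasing, and define
$$
r_0=\frac{\eps w}{k}\,,\qquad r=r_0+\frac{k'}{2k}>0\,,\qquad
\Lambda=|u'+iku|^2+2rp\,.
$$
Expanding $\Lambda=|u'|^2+k^2\rho+2kj+2rp$ and using \eqref{bilinear}, we get
$$
\Lambda'=2r\Lambda-2Dp+2r\eps^2\rho\,,
$$
where
$$
D=2r^2-r'-\eps^2=(2r_0^2-\eps^2)+\frac{2r_0k'}{k}-r_0'+\frac k2\Big(\frac1k\Big)''\,.
$$
The function $r_0=\eps\sqrt{1+m^2/k^2}$ is nonincreasing and at least $\eps$, so $D\geq0$. As $2rp\leq\Lambda$, it follows that $\Lambda'\geq(2r-D/r)\Lambda$. But $\Lambda(X)=0$, so $\Lambda\leq0$ to the left of $X$. This gives
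\begin{equation}\label{disc}
p\leq0\,,\qquad |u'+iku|\leq2r|u|\,.
\end{equation}

In the general case we work on a compact interval $[x_1,X]\subset\{w>m\}$. We replace $1/k$ by a mollification plus a small positive decreasing linear function, and $w$ by $\sqrt{k^2+m^2}$. The solutions converge in $C^1$, and $r$ converges wherever $V$ is differentiable. So the first inequality in \eqref{disc} holds everywhere, and the second at those points.

Now normalize the Cauchy data at $x_1$ and let $X\to\infty$ along a subsequence. If $\eps=0$, the limit is a multiple of the outgoing wave. If $\eps>0$, then $j(X)<0$ gives $2\eps\int_{x_1}^Xw\rho\leq-j(x_1)$, so the limit is square integrable near $+\infty$. Thus $\psi_+$ exists and satisfies \eqref{disc}. Where $|w|\leq m$ we have $p'=|u'|^2-\rho\Re q\geq\eps^2\rho$, so the inequality $p\leq0$ extends to all of $\{w\geq-m\}$.

If instead $E\geq V_0-m$, we start from $u'(X)=0$. The inequality $p'\geq\eps^2\rho$ alone then gives $p\leq0$ on $\{w\geq-m\}$ and a square integrable limit. The substitution
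$$
V(x)\to V_0-V(-x)\,,\qquad\omega\to V_0-\overline\omega\,,\qquad u(x)\to\overline{u(-x)}
$$
exchanges the two ends. We have proved the following.

\begin{lemma}\label{lem-mono}
Let $V$ be continuous, and let either $0<E<V_0$ and $\eps>0$, or $E\in Z$ and $\eps=0$. If $1/V$ is convex, $|\psi_+|$ is nonincreasing on $\{V\geq E-m\}$. If $1/(V_0-V)$ is convex, $|\psi_-|$ is nondecreasing on $\{V\leq E+m\}$.
\end{lemma}

We need two consequences for continuous admissible steps. The first is that $\psi_\pm$, suitably normalized, are \emph{continuous in $\omega$ up to $Z$}. Indeed, if $\omega_n\to E\in Z$ with $\Im\omega_n\geq0$, then \eqref{disc} shows that any limit of the normalized solutions satisfies $|u'+iku|\leq(k'/k)|u|$ almost everywhere near $+\infty$. Since $k'\to0$, this limit is outgoing.

The second is quantitative. Let $|V(x_0)-E|\leq m/4$ and $\eps\leq V_0+1$. By Lemma \ref{lem-mono}, $\psi_+$ has no zeros on $[x_0,\infty)$, and Taylor's formula on $[x_0,x_0+1]$ gives $|z_+(x_0)|\leq2+\frac12\sup|q|$. Put $\ell=m/4F$ and $\nu=\sqrt3\,m/2$. On $[x_0,x_0+\ell]$ we have $\Re q\leq-\nu^2$, so the nonnegative function $\mu=-\Re z_+$ satisfies
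$$
\mu'=\Re q+\Re(z_+^2)\leq\mu^2-\nu^2\,.
$$
Comparison with $\nu\tanh\nu(x_0+\ell-x)$ gives $\mu(x_0)\geq\nu\tanh\nu\ell$. Together with the mirror statements, this yields
\begin{equation}\label{zbound}
|z_\pm(x_0)|\leq C\,,\qquad\Re\big(z_-(x_0)-z_+(x_0)\big)\geq2\nu\tanh\nu\ell>0\,.
\end{equation}
In particular, $\psi_+$ and $\psi_-$ are independent.

\section{The Klein paradox}\label{sec-Klein}

\subsection{Reflection and singular energies}

Let $V$ be any step with $V_0>2m$, and let $E\in Z$. The incoming waves are $\overline\psi_-$ on the left and $\overline\psi_+$ on the right. Conservation of the current gives
\begin{equation}\label{ab}
\psi_+=\alpha\psi_-+\beta\overline\psi_-\,,\qquad
\psi_-=\overline\alpha\psi_+-\beta\overline\psi_+\,,\qquad|\alpha|^2-|\beta|^2=1\,.
\end{equation}
A beam incident from the left is described by $\psi_+/\beta$. Its reflection and transmission coefficients are $R=|\alpha/\beta|^2>1$ and $T=-1/|\beta|^2<0$, which is the paradox. We call $E$ \emph{singular} if $\beta(E)=0$. These are the hyperradiant modes of \cite{Bac04}.

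Let us check that a singular energy makes $U(t)$ unbounded when $V$ is constant outside a compact set. In this case $\psi_\mp$ can be taken equal to $e^{-ik_{1,2}x}$ near $\mp\infty$, where
$$
k_1=\sqrt{\omega^2-m^2}\,,\qquad k_2=\sqrt{(V_0-\omega)^2-m^2}\,,
$$
and they are analytic in $\omega$ near $E$. At $\omega=E$ we have $\psi_-=\kappa\psi_+$ for a constant $\kappa$. Take a smooth $\chi$ equal to $1$ near $-\infty$ and to $0$ near $+\infty$, and put $u=\chi\psi_-+\kappa(1-\chi)\psi_+$ at $\omega=E+i\eps$. Then $\|P(\omega)u\|=O(\eps)$ and $\|u\|\geq c\,\eps^{-1/2}$. If $U(t)$ were uniformly bounded, \eqref{res} would give $\|P(\omega)^{-1}\|\leq C/\eps$ and hence $\|u\|=O(1)$, a contradiction.

For the sharp step, $|\beta|=|k_1-k_2|/(2\sqrt{k_1k_2})$, so $E=V_0/2$ is singular. \emph{The supercritical sharp step therefore admits no conserved norm equivalent to that of $\mathcal E$.}

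For a continuous admissible step, on the other hand, we compute the Wronskian of $\psi_\pm$ at a point where $V=E$. Using $|\psi_\pm|^2=1/|\Im z_\pm|$ and \eqref{zbound}, we find at that point
\begin{equation}\label{beta}
|\beta|^2=\frac{|z_--z_+|^2}{4|\Im z_-\,\Im z_+|}\geq c>0\,,\qquad
\Big|\frac{\psi_\pm}{\beta}\Big|^2=\frac{4|\Im z_\mp|}{|z_--z_+|^2}\leq C\,,
\end{equation}
uniformly in $E\in Z$. These points range over a compact set. By \eqref{zbound} and Gronwall's lemma, $\psi_\pm/\beta$ and $\psi_\pm'/\beta$ are then bounded for $E\in Z$ and $x$ in any compact set.

\subsection{The convexity exponent cannot be relaxed}

One might hope that continuity alone removes the singular energies. To see that it does not, consider the condition that $V^{-s}$ and $(V_0-V)^{-s}$ be convex. It weakens as $s$ grows, and $s=1$ is \eqref{adm}.

Fix $E>m$ and $1<s<2$, and let $\gamma=1/s$. For $\lambda>0$ and $-1<\xi_*<0$, define
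$$
W(\xi)=\max(|\xi|^{-\gamma}-1,0)\quad(\xi<0)\,,\qquad V(x)=W\big(\min(x/\lambda,\xi_*)\big)\,.
$$
This step is convex until it reaches $V_0=W(\xi_*)$, so $1/(V_0-V)$ is convex. The function $V^{-s}$ is convex too, because $W^{-s}=|\xi|(1-|\xi|^\gamma)^{-s}$ has the increasing derivative $(1-|\xi|^\gamma)^{-s-1}$ with respect to $|\xi|\in(0,1)$. We will choose $\lambda$ and $\xi_*$ so that $E$ is singular.

In this subsection, primes denote $\xi$-derivatives, $q=(E-W)^2-m^2$, and $\xi_a<\xi_b$ are the zeros of $q$. Let $u$ solve $u''+\lambda^2qu=0$ on $\xi<0$, with $u=e^{-i\lambda k_1(\xi+1)}$ for $\xi\leq-1$. Then $u'/u=\mu-i\lambda k_1/\rho$, where $\rho=|u|^2$ and $\mu=|u|'/|u|$, and
\begin{equation}\label{mu}
\mu'=-\lambda^2q-\mu^2+\lambda^2k_1^2/\rho^2\,.
\end{equation}
If $\mu=\mu'=0$ at some $\xi_*\in(\xi_b,0)$, then $u'/u=-i\lambda\sqrt q$ there, so $u$ is outgoing on both sides and $E$ is singular. Suppose, for contradiction, that for every $\lambda>0$ all the zeros of $\mu$ in $(\xi_b,0)$ are simple.

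\emph{The number of zeros is constant.} By Lemma \ref{lem-mono}, $|u|$ is nondecreasing up to $\xi_b$. By \eqref{mu}, $|u|''\geq\lambda^2|q||u|$ on $(\xi_a,\xi_b)$. Therefore
\begin{equation}\label{large}
|u|(\xi_b)\geq c\lambda^2\,,\qquad|u|'(\xi_b)\geq c\lambda^2\,,
\end{equation}
and in particular $\mu(\xi_b)>0$. Near $0$, $|\xi|q$ is integrable while $q$ is not, since $1/2<\gamma<1$. The Volterra equation for $u$ then shows that $u$ extends continuously to $\xi=0$, jointly in $\xi$ and $\lambda\geq0$. Moreover, $u(0)\neq0$. Otherwise the independent solutions $u$ and $\overline u$, and so all solutions, would vanish at $0$, whereas the solution with data $(1,0)$ at a point close to $0$ stays close to $1$. From $u'=u'(-1)-\lambda^2\int_{-1}^\xi qu$ we deduce that $\mu\to-\infty$ as $\xi\to0$, locally uniformly in $\lambda>0$. Zeros cannot enter or leave through either endpoint, so their number does not depend on $\lambda$.

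\emph{For small $\lambda$ there is exactly one zero.} As $\lambda\to0$, we have $u\to1$ uniformly on $[-1,0]$. Since $(\mu\rho)'=|u'|^2-\lambda^2q\rho$, we also have
$$
\lambda^{-2}\mu\rho\to\int_{-1}^\xi(k_1^2-q)
$$
uniformly on compact subsets of $[-1,0)$. The integrand is positive where $0<W<2E$ and negative where $W>2E$. Choose $\xi_1$ with $W(\xi_1)>2E$ such that the integral is positive on $[\xi_b,\xi_1]$. For small $\lambda$, all the zeros lie to the right of $\xi_1$, and $\mu'<0$ at each of them by \eqref{mu}. So there is only one.

\emph{For large $\lambda$ this is impossible.} With a single zero, $|u|$ first increases and then decreases on $[\xi_b,0)$. Fix $\xi_b<\xi_2<\xi_3<0$. By Sturm's theorem, $\Re u$ has at least $c\lambda$ zeros in $[\xi_2,\xi_3]$. The phase of $u$ has derivative $-\lambda k_1/\rho$, so $|u|\leq C$ somewhere in that interval. In view of \eqref{large}, the maximum has been passed by then, and $|u|\leq C$ on $[\xi_3,0)$. Taylor's formula on an interval of length $1/\lambda$ gives $|u'(\xi_3)|\leq C\lambda$. However, $|u'|^2+\lambda^2q\rho$ has derivative $\lambda^2q'\rho\geq0$ on $(\xi_b,0)$. Hence $|u'(\xi_b)|\leq C\lambda$, contradicting \eqref{large}.

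\begin{theorem}\label{th-sharp}
For every $m>0$ and $s>1$ there is a Lipschitz step, with a compactly supported unimodal field, such that $V^{-s}$ and $(V_0-V)^{-s}$ are convex, some energy in $Z$ is singular, and $\sup_t\|U(t)\|=\infty$.
\end{theorem}

\section{Virtual beams and resolution of the paradox}\label{sec-sol}

From now on, $V$ is continuous and admissible. The constants $c$ and $C$ depend only on $m$, $V_0$ and $F$, and are uniform for $m$ in compact subsets of $(0,\infty)$.

\subsection{A positive conserved norm}

Our aim is to show that $P(\omega)$ is invertible, and that
\begin{equation}\label{goal}
\eps\int_{\mathbb R}\|P(E+i\eps)^{-1}f\|^2\,dE\leq C\|f\|^2\,,\qquad0<\eps\leq\eps_0=V_0+1\,.
\end{equation}
Estimates of this type underlie Kato's theory of smooth perturbations \cite{Kat66} and the similarity criteria of van Casteren and Naboko \cite{Cas83,Nab84}. We obtain \eqref{goal} by cutting the line near the point where $E-V$ changes sign, solving on each half, and gluing with \eqref{zbound}.

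Let $M=V_0+2$, and choose $0<\delta\leq\min(1,m/4,V_0/4)$ with $\delta(M+\delta)\leq m^2/2$. Then, for $\sigma=\pm1$,
\begin{equation}\label{pointwise}
m^2-w^2+M\sigma w\geq m^2/2\qquad\mbox{whenever }-\delta\leq\sigma w\leq M\,.
\end{equation}
We cover the $E$-axis by open intervals of three kinds:
\begin{itemize}
\item[(a)] $(-\infty,-1)$ and $(V_0+1,\infty)$;
\item[(b)] $(-2,\delta)$ and $(V_0-\delta,V_0+2)$;
\item[(c)] finitely many intervals $I\subset(0,V_0)$ of length at most $\delta$.
\end{itemize}
Let $\{g\}$ be a smooth partition of unity subordinate to this cover.

\emph{The separate problems.} In cases (a) and (b) we consider $P(\omega)v=f$ on the whole line, with $\sigma=1$ for the first interval and $\sigma=-1$ for the second. In case (c) we choose $x_0$ with $V(x_0)\in I$. We consider the same equation on each half-line $\sigma(x-x_0)>0$, with the absorbing condition $v'(x_0)=iv(x_0)$. In all cases,
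\begin{equation}\label{green}
\int\overline vf=\sigma\overline v(x_0)v'(x_0)+\int\Big(|v'|^2+(m^2+\eps^2-w^2+2i\eps w)|v|^2\Big)\,,
\end{equation}
where the boundary term is absent on the whole line. Put $h=\int\overline fv$.

In case (a) we have $\sigma w\geq c|E|$, and the imaginary part of \eqref{green} gives
\begin{equation}\label{casea}
c\,\eps|E|\,\|v\|^2\leq-\sigma\Im h\,.
\end{equation}
In cases (b) and (c), \eqref{pointwise} applies. With the real part of \eqref{green}, it gives
$$
M\int\sigma w|v|^2\geq\frac{m^2}{4}\|v\|^2-\frac{1}{m^2}\|f\|^2\,.
$$
The imaginary part then yields
\begin{equation}\label{casebc}
|v(x_0)|^2+c\,\eps\|v\|^2\leq-\sigma\Im h+C\eps\|f\|^2\,,
\end{equation}
with the first term absent in case (b).

Thus each of these closed operators is bounded below. Its adjoint is its complex conjugate, so it is also bounded below, and the operator is invertible. Consequently $h$ is holomorphic in $\omega$, and $|h|\leq C\|f\|^2/\eps$. In case (a) this improves to $|h|\leq C\|f\|^2/(\eps|E|)$.

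\emph{Integration in $E$.} Let $\tilde g=g/|E|$ in case (a) and $\tilde g=g$ otherwise, and set
$$
N(\eps)=\int\tilde g(E)\,h(E+i\eps)\,dE\,.
$$
Since $\partial_\eps h=i\partial_Eh$, we can move derivatives onto $\tilde g$. This shows that $N$, $N'$ and $N''$ are all bounded by $C\|f\|^2/\eps$. Taylor's formula,
$$
N(\eps)=N(\eps_0)-(\eps_0-\eps)N'(\eps_0)+\int_\eps^{\eps_0}(t-\eps)N''(t)\,dt\,,
$$
then gives $|N(\eps)|\leq C\|f\|^2$, uniformly as $\eps\to0$. Integrating \eqref{casea} and \eqref{casebc} against $\tilde g$, we obtain
\begin{equation}\label{local}
\int g(E)\,\big(|v(x_0)|^2+\eps\|v\|^2\big)\,dE\leq C\|f\|^2\,.
\end{equation}
This settles cases (a) and (b), where $v=P(\omega)^{-1}f$.

\emph{Gluing.} In case (c), let $v_\pm$ be the two half-line solutions, and normalize $\psi_\pm(x_0)=1$. Any square integrable solution of $P(\omega)u=f$ equals $v_\pm+\kappa_\pm\psi_\pm$ on the respective half-line. The conditions for matching $u$ and $u'$ at $x_0$ form a linear system for $\kappa_\pm$ with determinant $\pm(z_--z_+)$. By \eqref{zbound}, it has a unique solution, and
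$$
|\kappa_\pm|\leq C\big(|v_+(x_0)|+|v_-(x_0)|\big)\,.
$$
Next apply \eqref{green} to $\psi_\pm$, with $f=0$. Both $\int(m^2-w^2)|\psi_\pm|^2$ and $2\eps\big|\int w|\psi_\pm|^2\big|$ are at most $|z_\pm(x_0)|$. So \eqref{pointwise} gives $\eps\|\psi_\pm\|^2\leq C$ on the half-line, and \eqref{local} implies $\eps\int g\|u\|^2dE\leq C\|f\|^2$. Summing over the partition proves \eqref{goal}.

\emph{Return to the time variable.} Let $\Phi$ have data $(0,f)$. By \eqref{goal} and the Paley-Wiener theorem, $P(\omega)^{-1}f$ is the Laplace transform of $\Phi$ in the whole upper half-plane. Plancherel's theorem gives
$$
\eps\int_0^\infty e^{-2\eps t}\|\Phi(t)\|^2dt\leq C\|f\|^2\,.
$$
Taking $\eps=1/t_1$ with $t_1\geq1$, and using \eqref{energy}, we get
\begin{equation}\label{mean}
\frac1{t_1}\int_0^{t_1}\|\Phi(t)\|_{\mathcal E}^2\,dt\leq C\|f\|^2\,.
\end{equation}
Let $\Psi$ have data $(0,f_1)$. By \eqref{kg}, for any solution $\Phi$ the quantity
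$$
\Theta(t)=\int\Big[\big(\Phi_t(t)+2iV\Phi(t)\big)\Psi(t_1-t)+\Phi(t)\Psi_t(t_1-t)\Big]dx
$$
is independent of $t$, and so it equals $\Theta(t_1)=\int\Phi(t_1)f_1\,dx$.

If $\Phi$ has data $(0,f)$, we average $\Theta$ over $[0,t_1]$ and apply \eqref{mean} to both solutions. This gives $\|\Phi(t_1)\|\leq C\|f\|$. In the same way, and by \eqref{energy}, $\|\Psi(t_1)\|_{\mathcal E}\leq C\|f_1\|$. For arbitrary $\Phi$, the identity $\Theta(t_1)=\Theta(0)$ now gives $\|\Phi(t_1)\|\leq C\|\Phi(0)\|_{\mathcal E}$, and \eqref{energy} bounds the full norm. Times in $[0,1]$ are covered by the exponential bound, and negative times by the symmetry $\Phi(t)\to\overline{\Phi(-t)}$.

Finally, suppose that $\partial_x^2$ in \eqref{kg} is replaced by the Laplacian of $\mathbb R^d$, with $V$ still depending on one coordinate. A Fourier transform in the other coordinates replaces $m$ by $m_\perp=\sqrt{m^2+|p_\perp|^2}$. Our constants are uniform for $m\leq m_\perp\leq m+2V_0$. For larger $m_\perp$, \eqref{energy} gives $\|\Phi(t)\|^2_{\mathcal E}\leq\frac43\|\Phi(0)\|^2_{\mathcal E}$ directly.

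By a theorem of Sz.-Nagy \cite{SzN47}, a uniformly bounded one-parameter group on a Hilbert space is unitary for an equivalent scalar product. With the result of Section \ref{sec-Klein} on the sharp step, we arrive at our main statement.

\begin{theorem}\label{th-main}
Let $m>0$, and let $V$ be an admissible step of any height $V_0$. If $V$ is not sharp, then in every space dimension
$$
\sup_{t\in\mathbb R}\|U(t)\|\leq C(m,V_0,F)\,.
$$
The energy space has an equivalent scalar product for which $U(t)$ is unitary and $\Ham$ is self-adjoint, and there are neither complex frequencies nor singular energies. If $V$ is sharp and $V_0>2m$, then $U(t)$ is unbounded on the line and no such scalar product exists.
\end{theorem}

\subsection{Total reflection of wave packets}

We return to the line, with $V_0>2m$. A stationary state of energy $E\in Z$, with unit incident amplitude from the left, is totally reflected if its current vanishes. By \eqref{ab}, these states are
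$$
\overline\psi_-+e^{i\varphi}\psi_-=(\alpha-e^{i\varphi}\beta)\,\overline\psi_++(e^{i\varphi}\overline\alpha-\overline\beta)\,\psi_+\,.
$$
The term in $\overline\psi_+$ is the virtual beam. As $\varphi$ varies, its flux ranges from $\tau^2$ to $\tau^{-2}$, where
$$
\tau=|\alpha|-|\beta|\,,\qquad\tau^2=\frac{\sqrt R-1}{\sqrt R+1}\,.
$$
With $\zeta=\alpha/|\alpha|$ and $\eta=|\beta|/\beta$, the states with the weakest and the strongest virtual beam are, after normalization,
\begin{equation}\label{ypm}
y^+_E=\frac{\overline\psi_-+\zeta\eta\,\psi_-}{\sqrt{1-\tau^2}}\,,\qquad
y^-_E=\frac{\tau\,(\overline\psi_--\zeta\eta\,\psi_-)}{\sqrt{1-\tau^2}}\,.
\end{equation}
By \eqref{beta}, $\sup_Z\tau<1$. For comparison, the superposition of \cite{MMV16} for the sharp step has virtual flux $k_2/k_1$. It is proportional to $y^+_E$ for $E>V_0/2$ and to $y^-_E$ for $E<V_0/2$, and the two families degenerate at $E=V_0/2$, where $\tau=1$.

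Let us show that the states \eqref{ypm} are complete. We give $\mathcal E$ the invariant scalar product of Theorem \ref{th-main}. Let $1_J$ be the spectral projection of $\Ham$ on a Borel set $J$, and put $\mathcal E_Z=1_Z\mathcal E$.

Take compactly supported data $f=(\Phi_0,\Phi_1)$. Choose $L$ so large that, for $|x|\geq L$, the data vanish and $|w|\geq m/2$ for all $E\in Z$. By the continuity of $\psi_\pm$ and variation of constants, the function $u_\omega$ in \eqref{res} has a limit $u_{E+i0}$, locally uniformly in $x$ and $E\in Z$, and so does $u_\omega'$. This limit equals $b_\pm(E)\psi_\pm$ for $\pm x\geq L$. The identity $j'=2\eps w\rho$, valid on the whole region $|x|\geq L$, gives
$$
2\eps\int_{\pm x>L}|w|\,|u_\omega|^2dx=-j(\pm L)\longrightarrow|b_\pm(E)|^2\qquad(\eps\to0)\,,
$$
while $\eps\int_{|x|<L}|u_\omega|^2\to0$. By \eqref{res} and \eqref{green}, the norm of $(\Ham-\omega)^{-1}f$ is comparable with $\|u_\omega\|$, and its charge is $\int(E-V)|u_\omega|^2$, both up to bounded errors.

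Now $(\eps/\pi)\|(\Ham-\omega)^{-1}f\|_{\mathcal E}^2$ is the Poisson integral of the spectral measure of $f$. The form $Q$ is bounded and invariant, so it is represented by a bounded operator commuting with $\Ham$. Hence $(\eps/\pi)Q((\Ham-\omega)^{-1}f)$ is the Poisson integral of the measure $J\mapsto Q(1_Jf)$. Letting $\eps\to0$, we obtain, for $J\subset Z$,
\begin{equation}\label{parseval}
\begin{gathered}
c\,\|1_Jf\|_{\mathcal E}^2\leq\int_J\big(|b_-|^2+|b_+|^2\big)\,dE\leq C\|1_Jf\|_{\mathcal E}^2\,,\\
Q(1_Jf)=\frac1{2\pi}\int_J\big(|b_-|^2-|b_+|^2\big)\,dE\,.
\end{gathered}
\end{equation}

The map $\Gamma f=(b_-,b_+)$ therefore extends to a bounded map $\mathcal E\to L^2(Z)^2$, for which \eqref{parseval} still holds. It is bounded below on $\mathcal E_Z$. Applying \eqref{parseval} to $J$ and to its complement shows that $\Gamma$ turns $1_J$ into multiplication by the indicator of $J$. So the range of $\Gamma$ is closed and invariant under these multiplications. A vector orthogonal to the range must then be orthogonal to $\Gamma f(E)$ for almost every $E$, simultaneously for a countable dense set of compactly supported data $(0,\Phi_1)$. For such data, $b_\pm(E)$ are nonzero multiples of $\int\psi_\mp\Phi_1$, and these two functionals are independent because $\beta\neq0$. Thus $\Gamma:\mathcal E_Z\to L^2(Z)^2$ is an isomorphism.

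For compactly supported $f$ and a compact interval $J\subset Z$, Stone's formula gives the solution with data $1_Jf$ as
$$
\Phi(x,t)=\frac1{2\pi}\int_Je^{-iEt}\,Y_E(x)\,dE\,,\qquad Y_E=u_{E+i0}-u_{E-i0}\,.
$$
The function $Y_E$ solves $P(E)Y_E=0$. Since $P(\overline\omega)$ is the complex conjugate of $P(\omega)$, $u_{E-i0}$ is purely incoming. So the outgoing amplitudes of $Y_E$ are $b_\pm$, and \eqref{ab} gives
$$
Y_E=\big(b_-\overline\psi_+-b_+\overline\psi_-\big)/\,\overline\beta\,.
$$
By the bounds following \eqref{beta}, this formula for $\Phi$, and the one for $\Phi_x$, extend by continuity to $J=Z$ and all $f\in\mathcal E_Z$.

It remains to change basis. The outgoing amplitudes $(b_-,b_+)$ of $y_E^+$ and $y_E^-$ are, respectively,
$$
\frac{\eta\,(\zeta,\tau)}{\sqrt{1-\tau^2}}\,,\qquad-\frac{\eta\,(\zeta\tau,1)}{\sqrt{1-\tau^2}}\,.
$$
For the form $|b_-|^2-|b_+|^2$, these vectors are orthogonal and have squares $+1$ and $-1$. Since $\sup_Z\tau<1$, the change of basis and its inverse are uniformly bounded. Finally, if $Y_E=a(E)y_E^+$, Plancherel's theorem in $t$ shows that $\int\Im(\overline\Phi\Phi_x)\,dt$ is the integral of $|a|^2/2\pi$ against the current of $y_E^+$, which is zero. The same holds for $y_E^-$. We have obtained the following result.

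\begin{theorem}\label{th-beams}
Let $V$ be a continuous admissible step with $V_0>2m$. The solutions with data in $\mathcal E_Z$ are exactly the wave packets
$$
\Phi(x,t)=\frac1{\sqrt{2\pi}}\int_Ze^{-iEt}\big(a_+(E)\,y_E^+(x)+a_-(E)\,y_E^-(x)\big)\,dE\,,
$$
with uniquely determined $a_\pm\in L^2(Z)$. The quantity $\|a_+\|^2+\|a_-\|^2$ is conserved and equivalent to $\|\Phi\|_{\mathcal E}^2$, and
$$
Q(\Phi)=\|a_+\|^2-\|a_-\|^2\,.
$$
The packets with $a_-=0$ form an invariant Hilbert space whose squared norm is the charge. Each of them is totally reflected, in the sense that
$$
\int_{\mathbb R}\Im(\overline\Phi\Phi_x)(x,t)\,dt=0\qquad\mbox{for every }x\,.
$$
The same holds for the packets with $a_+=0$, with $-Q$ in place of $Q$.
\end{theorem}

This resolves the paradox. Let us call particles the states with $a_-=0$. They are normalized by their charge, evolve unitarily, and carry no net charge across the step. The beam with $R>1$ is not one of them: comparing incoming amplitudes gives
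$$
\frac{\psi_+}{\beta}=\frac{y_E^+-\tau\,y_E^-}{\sqrt{1-\tau^2}}\,,
$$
so it contains an antiparticle component of relative weight $\tau^2$.

\section{Conclusions}

The virtual beams of \cite{Alh11,MMV16} lead to a consistent one-particle theory for every continuous step satisfying \eqref{adm}, however high or steep it may be. The global reflection coefficient $1$ becomes a property of every state in an invariant Hilbert space, and these states, together with their antiparticle partners, exhaust the Klein zone. The sharp step is the one admissible potential for which this fails, and the failure returns among continuous steps as soon as the convexity exponent is weakened.

Our results do not exclude pair creation in the quantized theory. There the number of pairs is defined through the incoming and outgoing modes, whereas the modes \eqref{ypm} are symmetric under time reversal, like those studied for a uniform field in \cite{AM14}. Nor do we claim that \eqref{adm} is necessary for the stability of an individual potential.

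\end{document}
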